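# Global existence without symmetry for the flux-saturated Keller–Segel system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Keller–Segel system in which both the diffusive and the chemotactic flux saturate,
$$u_t=\operatorname{div}\Big(\frac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)-\chi\operatorname{div}\Big(\frac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big),$$
where $v$ solves an elliptic or a parabolic equation. Bellomo and Winkler treated radial solutions with an elliptic signal in a ball. We prove that, in any smooth bounded domain of $\mathbb R^N$, $N\ge2$, and for both signal equations, a positive classical solution continues as long as $u$ stays bounded. All solutions are global if $\chi\le1$. If $\chi<1$, they are bounded above and away from zero uniformly in time. For the elliptic signal, we show that blow-up in infinite time occurs at the critical value $\chi=1$, with critical mass $8\pi$ for radial data in a disc, and that blow-up in finite time occurs in every smooth planar domain when $\chi>1$.

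**Contents.** 1. Introduction · 2. Preliminaries · 3. Setting and main results · 4. Absence of gradient blow-up · 5. Existence of global solutions · 6. On the sharpness of the main results · Appendix A. Existence of local solutions

## 1. Introduction

This paper is concerned with the chemotaxis system
$$\begin{cases}u_t=\operatorname{div}\Big(\dfrac{u\nabla u}{\sqrt{u^2+|\nabla u|^2}}\Big)-\chi\operatorname{div}\Big(\dfrac{u\nabla v}{\sqrt{1+|\nabla v|^2}}\Big)&\text{in }\Omega\times(0,T),\\[2mm] \partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega\times(0,T),\\ u(\cdot,0)=u_0&\text{in }\Omega,\end{cases}\tag{1.1}$$
where $\Omega\subset\mathbb R^N$ ($N\ge2$) is a smooth bounded domain and $\chi>0$. The signal $v$ solves either
$$-\Delta v=u-\mu,\qquad \int_\Omega v=0,\tag{E}$$
where $\mu$ is the mean value of $u_0$, or
$$v_t=\Delta v-v+u,\qquad v(\cdot,0)=v_0.\tag{P}$$

In this model cells diffuse with speed at most $1$ and drift with speed at most $\chi$. The diffusion operator is that of the relativistic heat equation of Rosenau [23] and Brenier [9]. Its use in chemotaxis was proposed by Bellomo, Bellouquid, Nieto and Soler [5].

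Where the gradient is large, the diffusion behaves like $\operatorname{div}(u\nabla u/|\nabla u|)$. Solutions can then carry jumps, and the general theory is one of entropy solutions [2]. Thus a bound for $u$ does not, by itself, control $\nabla u$. This difficulty is absent from models with linear diffusion in which only the chemotactic flux is limited, such as [22].

The basic results on (1.1) are due to Bellomo and Winkler. They concern the signal equation (E), a ball, and positive radial data. In [6] they prove that a solution can cease to exist only if $u$ becomes unbounded, and that solutions are global and bounded if $\chi<1$. In [7] they construct solutions of any mass that blow up in finite time if $\chi>1$. Variants with density-dependent coefficients are studied in [10, 21], again for radial solutions.

These works leave three questions, which to our knowledge have remained open:

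- Does the theory hold without radial symmetry?
- Does it hold for the fully parabolic system?
- What happens at the threshold $\chi=1$?

The following statement summarizes our answers (see Theorems 3.3–3.6).

**Theorem 1.1.** *Let $\Omega$ be any smooth bounded domain, let $v$ solve (E) or (P), and let the data satisfy (3.1). Then the maximal classical solution of (1.1) has the following properties:*

1. *for every $\chi>0$, it is global unless $u$ becomes unbounded in finite time;*
2. *if $\chi\le1$, it is global;*
3. *if $\chi<1$, then $C^{-1}\le u\le C$ in $\Omega\times(0,\infty)$ for some $C>0$.*

*In case (E), assertion 3 fails for $\chi=1$ in balls of every dimension $N\geq 2$, and assertion 2 fails for $\chi>1$ in every smooth planar domain.*

The main issue is the gradient estimate. In [6] it is obtained by comparison arguments, which use that the derivatives of a radial $v$ are explicit in terms of $u$. Without symmetry, $D^3v$ is a singular integral of $\nabla u$, and it is not controlled by $\|\nabla u\|_\infty$. One is therefore led to estimates in $L^q$.

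Our approach comes from the work of Martínez Aparicio, Oliva and Petitta [19] on the equation $-\Delta_1u=g(u)|Du|+h(u)f$ with $g$ non-integrable at zero. They work with $\Gamma(u)$, where $\Gamma'=g$, and rely on two devices. Multiplication by $e^{\Gamma(u)}$ cancels the gradient term, as in the classical theory [8]. Testing with powers of a non-increasing function of $u$, and using that the flux is bounded, gives all moments of the singular quantity, one power at a time.

System (1.1) has the same structure, with $g(s)=1/s$. Setting $w=\log u$, as is done in [20] for $\chi=0$, we obtain
$$w_t-\operatorname{div}b=\frac{b\cdot\nabla u}{u},\qquad |b|\le1+\chi .$$
For $\chi<1$ the right-hand side is at least $(1-\chi)|\nabla u|/u-1$, and the second device keeps $u$ away from zero.

We apply the first device to the *differentiated* equation. Without a weight, the gradient term produces $\int|\nabla w|^{q+1}$ in the estimate for $\int|\nabla w|^q$, because the ellipticity degenerates. With the weight $e^{w}$ this contribution cancels exactly. The resulting inequality is linear up to a logarithm, and it closes as in the Beale–Kato–Majda argument [4].

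The weighted integrals are generalized Fisher informations, in the spirit of [3]. Integral gradient estimates for operators of mean curvature type go back to [16], and our treatment of the boundary term is of the kind used for capillary surfaces [25].

### 1.1. Plan of the paper

Section 2 contains estimates for the signal and an iteration lemma. The results are stated in Section 3. Gradient blow-up is excluded in Section 4, and global existence is proved in Section 5. Section 6 deals with unbounded solutions for $\chi\geq 1$. The local theory is given in Appendix A.

## 2. Preliminaries

### 2.1. Notation

The set $\Omega$ is bounded, open and connected, with $C^\infty$ boundary and outer normal $\nu$. We write $Q_T=\Omega\times(0,T)$ and $\|\cdot\|_q=\|\cdot\|_{L^q(\Omega)}$. The constants $C,c>0$ may change from line to line.

Set $\langle\xi\rangle=\sqrt{1+|\xi|^2}$, and let $A(\xi)=\xi/\langle\xi\rangle$ be its gradient. Then
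$$|A|<1,\qquad A(\xi)\cdot\xi\ge|\xi|-1,\qquad DA=\frac{I-A\otimes A}{\langle\xi\rangle},\qquad \langle\xi\rangle^{-3}I\le DA\le\langle\xi\rangle^{-1}I.\tag{2.1}$$
All derivatives of $A$ are bounded.

Let $f\in C^2(\overline\Omega)$ satisfy $\partial_\nu f=0$. Differentiating $\nabla f\cdot\nu=0$ along the tangent vector $\nabla f$ gives
$$\partial_\nu|\nabla f|^2\le2\kappa|\nabla f|^2\quad\text{on }\partial\Omega,\tag{2.2}$$
where $\kappa$ bounds the moduli of the principal curvatures of $\partial\Omega$.

### 2.2. Estimates for the signal

We use two classical facts about the Neumann Laplacian. First, the kernel $G$ of the heat semigroup $S(\sigma)$ satisfies
$$|D_x^kG(x,y,\sigma)|\le C\sigma^{-\frac{N+k}2}e^{-c|x-y|^2/\sigma}\qquad(k\le2,\ 0<\sigma\le1),$$
see [12]. Since $S(\sigma)1=1$, for $0<\sigma\le1$ and $0<\beta<1$ this gives
$$\begin{gathered}\|\nabla S(\sigma)f\|_\infty\le C\sigma^{-\frac12-\frac N{2q}}\|f\|_q,\qquad\|\nabla S(\sigma)f\|_1\le C\sigma^{-\frac12}\|f\|_1,\\ \|D^2S(\sigma)f\|_\infty\le C\min\big\{\sigma^{-1}\|f\|_\infty,\ \sigma^{\frac\beta2-1}\|f\|_{C^\beta}\big\}.\end{gathered}\tag{2.3}$$
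For $\sigma\ge1$, the spectral gap bounds all three left-hand sides by $Ce^{-c\sigma}\|f\|_1$.

Second, let $B=1-\Delta$ with Neumann condition in $L^q(\Omega)$, $1<q<\infty$. Then $D(B^{1/2})=W^{1,q}(\Omega)$ with equivalent norms [24]. Moreover $B$ has maximal regularity [11]: if $y_t+By=f$ and $y(0)\in D(B)$, then
$$\|By\|_{L^q(Q_t)}\le C\big(\|By(0)\|_q+\|f\|_{L^q(Q_t)}\big).$$

**Lemma 2.1.** *Let $q>N$, and let $0\le u\in C([0,T);C^1(\overline\Omega))$ have mean value $\mu$. Let $v$ solve (E) or (P) with $\partial_\nu v=0$, where $v_0\in C^3(\overline\Omega)$ and $\partial_\nu v_0=0$.*

*(i) With $C$ independent of $t$ and $T$,*
$$\|\nabla v(t)\|_\infty\le C\big(1+\sup_{s\le t}\|u(s)\|_q\big).$$
*In case (E), also $\|\nabla v(t)\|_1\le C\mu$.*

*(ii) If $T<\infty$ and $u\le M$, then for $t<T$, with $C$ depending also on $M$ and $T$,*
$$\|D^2v(t)\|_\infty\le C\log\big(e+\sup_{s\le t}\|\nabla u(s)\|_q\big),\tag{2.4}$$
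$$\int_0^t\|\nabla\operatorname{div}A(\nabla v)\|_q^q\le C+C\int_0^t\|\nabla u\|_q^q.\tag{2.5}$$

*Proof.* In the two cases we have, respectively,
$$v(t)=\int_0^\infty S(\sigma)(u(t)-\mu)\,d\sigma,\qquad v(t)=e^{-t}S(t)v_0+\int_0^te^{-\sigma}S(\sigma)u(t-\sigma)\,d\sigma .$$
The term containing $v_0$ is bounded in $C^2(\overline\Omega)$ by Schauder theory. Hence (i) follows from (2.3).

Let $K$ be the argument of the logarithm in (2.4), and let $\beta=1-N/q$. Morrey's inequality gives $\|u(s)\|_{C^\beta}\le CK$ for $s\le t$. We use the Hölder bound in (2.3) for $\sigma<K^{-2/\beta}$, and the $L^\infty$ bound for $K^{-2/\beta}\le\sigma\le1$. The two ranges contribute $C$ and $C\log K$. This proves (2.4).

By the Gagliardo–Nirenberg inequality, $\|D^2v\|_{2q}^2\le C\|\nabla v\|_\infty\|v\|_{W^{3,q}}$. Together with (i), this gives
$$\|\nabla\operatorname{div}A(\nabla v)\|_q\le C\|D^3v\|_q+C\|D^2v\|_{2q}^2\le C\|v\|_{W^{3,q}} .$$
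In case (E), elliptic regularity bounds the last norm by $C\|u\|_{W^{1,q}}$. In case (P), it bounds it by $C\|Bv\|_{W^{1,q}}\le C\|B^{3/2}v\|_q$, and we apply maximal regularity to $y=B^{1/2}v$. Here $y(0)\in D(B)$ because $Bv_0\in W^{1,q}(\Omega)$. In both cases (2.5) follows. ∎

### 2.3. An iteration lemma

The next result is a version of the iteration of Alikakos [1].

**Lemma 2.2.** *Let $0<T\le\infty$ and $0<\delta\le1$. Suppose that $0<f\in C^1(\overline\Omega\times[0,T))$ satisfies*
$$\frac d{dt}\int_\Omega f^q+\delta\int_\Omega|\nabla f^q|\le q^2\int_\Omega f^q\qquad\text{for all }q\ge2 .$$
*Then $f\le C\max\{\|f(0)\|_\infty,\ \sup_t\|f(t)\|_1\}$, where $C=C(\Omega,\delta)$.*

*Proof.* For $\phi\ge0$, Hölder's inequality gives
$$\|\phi\|_1\le\|\phi\|_{\frac N{N-1}}^{\frac N{N+1}}\Big(\int_\Omega\phi^{1/2}\Big)^{\frac2{N+1}}.$$
By the inequalities of Sobolev and Young, for $0<\eta\le1$,
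$$\int_\Omega\phi\le\eta\int_\Omega|\nabla\phi|+C\eta^{-N}\Big(\int_\Omega\phi^{1/2}\Big)^2 .$$
Taking $\phi=f^q$ and $\eta=\delta/(q^2+1)$, we obtain
$$\frac d{dt}\int_\Omega f^q+\int_\Omega f^q\le Cq^{2N+2}\Big(\int_\Omega f^{q/2}\Big)^2 .$$
Hence the numbers $I_k=\max\{\|f(0)\|_\infty,\sup_t\|f(t)\|_{2^k}\}$ satisfy $I_k\le(C2^{(2N+2)k})^{2^{-k}}I_{k-1}$ for $k\ge1$. The product of these factors converges. ∎

## 3. Setting and main results

We always assume that
$$u_0,v_0\in C^3(\overline\Omega),\qquad u_0>0\ \text{ in }\overline\Omega,\qquad\partial_\nu u_0=\partial_\nu v_0=0\ \text{ on }\partial\Omega,\tag{3.1}$$
where $v_0$ is prescribed only in case (P). We write $m=\int_\Omega u_0$.

**Definition 3.1.** A *solution* on $[0,T)$ is a pair $(u,v)$ that satisfies (1.1), and (E) or (P), pointwise. We require that $0<u\in C^{2,1}(\overline\Omega\times[0,T))$, and that $v,\nabla v,D^2v$, and also $v_t$ in case (P), are continuous in $\overline\Omega\times[0,T)$.

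Given a solution, we set
$$w=\log u,\qquad z=A(\nabla w),\qquad V=A(\nabla v),\qquad b=z-\chi V .$$
Then
$$u_t=\operatorname{div}(ub),\qquad w_t=\operatorname{div}b+b\cdot\nabla w,\qquad z\cdot\nu=V\cdot\nu=0\ \text{ on }\partial\Omega.\tag{3.2}$$
In particular $\int_\Omega u(t)=m$ for all $t$. The following local result is proved in Appendix A.

**Proposition 3.2.** *There is a unique maximal solution, defined on some interval $[0,T_{\max})$. It is smooth in $\overline\Omega\times(0,T_{\max})$. If $T_{\max}<\infty$, then $|w|+|\nabla w|$ is unbounded in $Q_{T_{\max}}$.*

This leaves three ways for a solution to break down: $u$ may blow up, $u$ may reach zero, or $\nabla u$ may blow up. Our first theorem shows that the last two cannot occur without the first.

**Theorem 3.3.** *Let $\chi>0$, and let $v$ solve (E) or (P). If $T_{\max}<\infty$, then*
$$\limsup_{t\uparrow T_{\max}}\|u(t)\|_\infty=\infty .$$

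**Theorem 3.4.** *Let $v$ solve (E) or (P).*

*(i) If $\chi\le1$, then $T_{\max}=\infty$.*

*(ii) If $\chi<1$, then $C^{-1}\le u\le C$ in $Q_\infty$, where $C$ depends only on $\Omega$, $\chi$ and $\|\log u_0\|_\infty$.*

At $\chi=1$ the solutions are thus global, but they need not be bounded.

**Theorem 3.5.** *Let $\chi=1$ and $\Omega=B_R$, and let $v$ solve (E).*

*(i) If $N=2$, $u_0$ is radial and $m\le8\pi$, then $u$ is bounded above and away from zero in $Q_\infty$.*

*(ii) If $N=2$ and $m>8\pi$, or if $N\ge3$ and $m>0$, then there are radial data of mass $m$ for which $\limsup_{t\to\infty}\|u(t)\|_\infty=\infty$.*

In balls, the condition $\chi\le1$ of Theorem 3.4 is optimal by [7]. In the plane it is optimal in every domain.

**Theorem 3.6.** *Let $N=2$, $\chi>1$ and $m>0$, and let $v$ solve (E). There is $K=K(\Omega,\chi,m)$ such that $T_{\max}<\infty$ whenever $u_0$ has mass $m$ and $\|\nabla v(0)\|_2\ge K$. Such data exist.*

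## 4. Absence of gradient blow-up

In this section we prove Theorem 3.3. We write
$$W=\langle\nabla w\rangle,\qquad a=DA(\nabla w),\qquad h=|\nabla\operatorname{div}V| .$$
The central estimate is the following. It needs no bound on $u$ and no convexity of $\Omega$.

**Lemma 4.1.** *For every $q\ge2$ and $0<t<T_{\max}$,*
$$\frac d{dt}\int_\Omega uW^q+\frac{q(q-1)}2\int_\Omega uW^{q-5}|\nabla W|^2\le Cq^2\int_\Omega uW^{q-1}+\chi q\int_\Omega u\big(hW^{q-1}+|D^2v|W^q\big),\tag{4.1}$$
*where $C$ depends only on $\Omega$.*

*Proof.* Consider the linear operator
$$\mathcal L\phi=\phi_t-b\cdot\nabla\phi-\frac1u\operatorname{div}(u\,a\nabla\phi).$$
Since $u_t=\operatorname{div}(ub)$ and $b\cdot\nu=0$, every smooth $\phi$ satisfies
$$\frac d{dt}\int_\Omega u\phi=\int_\Omega u\,\mathcal L\phi+\int_{\partial\Omega}u\,a\nabla\phi\cdot\nu.\tag{4.2}$$

Write $w_k=\partial_kw$, so that $\partial_kb=a\nabla w_k-\chi\partial_kV$. Differentiating the equation for $w$ in (3.2), we get
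$$\partial_tw_k=\operatorname{div}(a\nabla w_k)+a\nabla w_k\cdot\nabla w+b\cdot\nabla w_k+g_k,$$
where $g_k=-\chi(\partial_k\operatorname{div}V+\partial_kV\cdot\nabla w)$. Because $u=e^w$, the first two terms on the right add up to $u^{-1}\operatorname{div}(ua\nabla w_k)$. Hence
$$\mathcal Lw_k=g_k,\qquad |g|\le\chi\big(h+|D^2v|W\big).$$
By (4.2), the weight $u$ thus removes both terms that come from differentiating $z\cdot\nabla w$.

Set
$$\mathcal I=a\nabla W\cdot\nabla W,\qquad\mathcal J=\operatorname{tr}\big((aD^2w)^2\big)=|a^{1/2}D^2w\,a^{1/2}|^2 .$$
Since $\operatorname{div}z=\operatorname{tr}(aD^2w)$, we have
$$\mathcal I\ge W^{-3}|\nabla W|^2,\qquad(\operatorname{div}z)^2\le N\mathcal J.\tag{4.3}$$
The Hessian of $\langle\cdot\rangle$ at $\nabla w$ is $a$, so the chain rule gives $\mathcal LW=z\cdot g-\mathcal J$. Therefore
$$\mathcal L(W^q)=qW^{q-1}(z\cdot g-\mathcal J)-q(q-1)W^{q-2}\mathcal I .$$

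On $\partial\Omega$ we have $z\cdot\nu=0$, and so $a\nu=\nu/W$. By (2.2),
$$a\nabla W\cdot\nu=\frac{\partial_\nu|\nabla w|^2}{2W^2}\le\kappa .$$
Taking $\phi=W^q$ in (4.2), we arrive at
$$\frac d{dt}\int_\Omega uW^q+q(q-1)\int_\Omega uW^{q-2}\mathcal I+q\int_\Omega uW^{q-1}\mathcal J\le q\int_\Omega uW^{q-1}|g|+\kappa q\int_{\partial\Omega}uW^{q-1}.\tag{4.4}$$

It remains to absorb the boundary integral. Let $n$ be a smooth extension of $\nu$ to $\overline\Omega$ with $|n|\le1$. Since $an\cdot\nu=1/W$ on $\partial\Omega$,
$$\int_{\partial\Omega}uW^{q-1}=\int_\Omega\operatorname{div}(uW^qan).$$
From $a=(I-z\otimes z)/W$ and $z_i\partial_iz_j=(a\nabla W)_j$ we obtain
$$\partial_ia_{ij}=-\frac{2(a\nabla W)_j+z_j\operatorname{div}z}{W}.$$
Consequently
$$\frac1u\operatorname{div}(uW^qan)=W^q\big(n\cdot a\nabla w+a:Dn\big)+(q-2)W^{q-1}n\cdot a\nabla W-W^{q-1}(n\cdot z)\operatorname{div}z .$$
Here $|a\nabla w|\le W^{-2}$ and $|a:Dn|\le C/W$. Moreover,
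$$|n\cdot a\nabla W|\le(an\cdot n)^{1/2}\mathcal I^{1/2}\le W^{-1/2}\mathcal I^{1/2}.$$
Using (4.3) and Young's inequality, we find
$$\begin{aligned}\kappa q\int_{\partial\Omega}uW^{q-1}&\le\kappa q\int_\Omega u\Big(CW^{q-1}+(q-2)W^{q-\frac32}\mathcal I^{1/2}+\sqrt N\,W^{q-1}\mathcal J^{1/2}\Big)\\&\le\frac{q(q-1)}2\int_\Omega uW^{q-2}\mathcal I+q\int_\Omega uW^{q-1}\mathcal J+Cq^2\int_\Omega uW^{q-1}.\end{aligned}$$
Inserting this into (4.4), and using (4.3) once more, we obtain (4.1). ∎

We now close the estimate for each finite exponent. No lower bound on $u$ is needed at this stage.

**Lemma 4.2.** *Let $T\le T_{\max}$ be finite, and suppose that $u\le M$ in $Q_T$. Then $D^2v$ is bounded in $Q_T$, and for every $q>N$,*
$$\sup_{t<T}\int_\Omega uW^q<\infty,\qquad h\in L^q(Q_T).$$

*Proof.* Fix $q>N$, and set
$$Y(t)=e+\int_\Omega uW^q,\qquad\overline Y(t)=\sup_{s\le t}Y(s).$$
Since $\nabla u=u\nabla w$, we have $\|\nabla u\|_q^q\le M^{q-1}Y$. Lemma 2.1 therefore gives
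$$\|D^2v(t)\|_\infty\le C\log\overline Y(t),\qquad\int_0^t\|h\|_q^q\le C+C\int_0^tY.\tag{4.5}$$
By Young's inequality, $\int_\Omega uhW^{q-1}\le Y+M\|h\|_q^q$. Thus (4.1) yields
$$Y'\le CY\log\overline Y+C\|h\|_q^q .$$
Integrating and using (4.5), we get
$$\overline Y(t)\le Z(t):=C+C\int_0^t\overline Y\log\overline Y .$$
Then $Z'\le CZ\log Z$, so $Z$ is bounded on $[0,T)$. The remaining assertions follow from (4.5). ∎

*Proof of Theorem 3.3.* Suppose that $T=T_{\max}<\infty$ and that $u$ is bounded in $Q_T$. We show that $w$ and $\nabla w$ are bounded, which contradicts Proposition 3.2.

**Step 1.** A lower bound for $u$.

By Lemma 4.2 we can choose $\Lambda>\chi\sup_{Q_T}|\operatorname{div}V|$. Let $T'<T$, and suppose that $w+\Lambda t$ attains its minimum over $\overline\Omega\times[0,T']$ at a positive time. At that point $w_t\le-\Lambda$.

We also have $\nabla w=0$ and $D^2w\ge0$ there. At a boundary point, the first property follows from $\partial_\nu w=0$. It implies the second for inward directions, and hence for all directions.

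Now (3.2) gives $w_t\ge-\chi\operatorname{div}V>-\Lambda$, a contradiction. Therefore $w\ge\min w(0)-\Lambda T$.

**Step 2.** A reverse Hölder inequality for $W$.

The weight $u$ now lies between two positive constants. By Lemma 4.2, the function $F=(1+h)W^3$ belongs to $L^s(Q_T)$ for every finite $s$.

Let $p\ge2$ and $\varphi=W^{p/2}$. We integrate (4.1) in time with $q=p+3$. Since $W\ge1$, $D^2v$ is bounded, and $|\nabla\varphi|^2=\frac{p^2}4W^{q-5}|\nabla W|^2$, we obtain
$$\sup_{t<T}\int_\Omega\varphi^2+\iint_{Q_T}|\nabla\varphi|^2\le CW_0^{p}+Cp^2\iint_{Q_T}FW^p .$$
Here $W_0=\max W(\cdot,0)$, and $C$ does not depend on $p$.

Set $\theta=1+\frac2N$ and $\rho=1+\frac1N$. By the parabolic Sobolev inequality [15, Ch. II, §3], $\|\varphi\|^2_{L^{2\theta}(Q_T)}$ is at most a constant times the left-hand side. Hölder's inequality, with $F\in L^{N+1}(Q_T)$, then gives
$$\|W\|^p_{L^{\theta p}(Q_T)}\le CW_0^p+Cp^2\|W\|^p_{L^{\rho p}(Q_T)}.\tag{4.6}$$

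**Step 3.** The bound for $\nabla w$.

Let $I(r)=\max\{W_0,\|W\|_{L^r(Q_T)}\}$, which is finite for every finite $r$. By (4.6),
$$I(\theta p)\le(Cp^2)^{1/p}I(\rho p).$$
We iterate this with $p_j=2(\theta/\rho)^j$. Since $\sum_jp_j^{-1}\log(Cp_j^2)<\infty$, we conclude that $\|W\|_{L^\infty(Q_T)}\le CI(2\rho)<\infty$. ∎

## 5. Existence of global solutions

The upper bound in the next lemma is obtained by the testing argument of [6], which does not depend on symmetry. The lower bound is a parabolic form of the bootstrap in [19].

**Lemma 5.1.** *Let $T\le T_{\max}$, possibly infinite, and suppose that $\chi|V|\le1-\delta$ in $Q_T$ for some $\delta>0$. Then $C^{-1}\le u\le C$ in $Q_T$, where $C$ depends only on $\Omega$, $\delta$ and $\|\log u_0\|_\infty$.*

*Proof.* By (2.1),
$$b\cdot\nabla w\ge\delta|\nabla w|-1.\tag{5.1}$$
Hence, for $q\ge2$,
$$\frac d{dt}\int_\Omega u^q=-q(q-1)\int_\Omega u^q\,b\cdot\nabla w\le-(q-1)\delta\int_\Omega|\nabla u^q|+q(q-1)\int_\Omega u^q.\tag{5.2}$$
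Since the mass is conserved, Lemma 2.2 gives $u\le M$, with $M$ depending only on the stated quantities.

Now let $\ell=\log(eM/u)\ge1$, so that $\nabla\ell=-\nabla w$. For $q\ge1$ we test the equation for $w$ with $\ell^{q-1}$, and obtain
$$\frac d{dt}\int_\Omega\ell^q=-q\int_\Omega\big((q-1)\ell^{q-2}+\ell^{q-1}\big)\,b\cdot\nabla w .$$
By (5.1),
$$\frac d{dt}\int_\Omega\ell^q+\delta\int_\Omega|\nabla\ell^q|\le q^2\int_\Omega\ell^{q-1}.\tag{5.3}$$
Thus the gradient term controls the $q$-th power of $\ell$ in terms of the previous one.

To start the iteration, note that the set $\{u(t)\ge\mu/2\}$ has measure at least $\mu|\Omega|/(2M)$. On this set $\ell\le\log(2eM/\mu)$. Poincaré's inequality therefore gives
$$\int_\Omega\ell\le C+C\int_\Omega|\nabla\ell| .$$
With $q=1$, inequality (5.3) becomes $\frac d{dt}\int_\Omega\ell+c\int_\Omega\ell\le C$. So $\|\ell(t)\|_1$ is bounded independently of $T$. Since $\ell\ge1$, (5.3) allows us to apply Lemma 2.2 to $\ell$. Hence $\ell\le C$. ∎

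*Proof of Theorem 3.4.* If $\chi<1$, Lemma 5.1 applies with $\delta=1-\chi$ and $T=T_{\max}$. By Theorem 3.3, $T_{\max}=\infty$, and (ii) follows.

Let $\chi=1$, and suppose that $T_{\max}<\infty$. Inequalities (5.1) and (5.2) still hold with $\delta=0$. Therefore
$$\|u(t)\|_q\le e^{(q-1)t}\|u_0\|_q\qquad\text{for }2\le q<\infty .$$
Taking $q=N+1$ in Lemma 2.1(i), we find that $\nabla v$ is bounded in $Q_{T_{\max}}$. Hence $|V|\le1-\delta$ there, for some $\delta>0$. By Lemma 5.1, $u$ is bounded, which contradicts Theorem 3.3. ∎

## 6. On the sharpness of the main results

Throughout this section $v$ solves (E). We set $\mathcal E=\frac12\int_\Omega|\nabla v|^2$. Since $-\Delta v_t=u_t$,
$$\mathcal E'=\int_\Omega vu_t=-\int_\Omega u\,b\cdot\nabla v.\tag{6.1}$$

### 6.1. The critical case

For $\chi=1$, the system has the same equilibria and the same free energy as the model of Jäger and Luckhaus [14]. We adapt two arguments known for classical Keller–Segel systems: comparison of the mass function with rational barriers (compare [18]), and the energy method of [13, 26].

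Let $\Omega=B_R$, and let $u_0$ be radial. By uniqueness, the solution is radial. Let $\omega$ be the area of the unit sphere, and set $U(r,t)=\int_{B_r}u(t)$. Then
$$v_r=-\frac{U-m(r/R)^N}{\omega r^{N-1}}.\tag{6.2}$$

*Proof of Theorem 3.5(i).* We also denote by $A$ the increasing, $1$-Lipschitz function $x\mapsto x/\sqrt{1+x^2}$ on $\mathbb R$. For $0<r<R$,
$$U_t=2\pi ru\,\big(A(w_r)-A(v_r)\big),\qquad w_r=\frac{U_{rr}}{U_r}-\frac1r .$$
Put $s=r^2/R^2$ and $1+\lambda=\max u_0/\min u_0$, and define
$$\overline U(r)=m\,\frac{(1+\lambda)s}{1+\lambda s}.$$
At time zero we have
$$\frac U{m-U}\le(1+\lambda)\frac s{1-s}=\frac{\overline U}{m-\overline U},$$
so $U(\cdot,0)\le\overline U$. Since $m\le8\pi$,
$$\frac{\overline U_{rr}}{\overline U_r}-\frac1r=-\frac{4\lambda s}{r(1+\lambda s)}\le-\frac m{2\pi}\,\frac{\lambda s(1-s)}{r(1+\lambda s)}=-\frac{\overline U-ms}{2\pi r}.\tag{6.3}$$

Let $\zeta=U-\overline U$, fix $T<\infty$, and take $k>\sup_{Q_T}u$. Suppose that $e^{-kt}\zeta$ has a positive maximum on $[0,R]\times[0,T]$. Since $\zeta$ vanishes at $r=0$ and at $r=R$, the maximum is attained at a point with $0<r<R$ and $t>0$. There
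$$U_r=\overline U_r,\qquad U_{rr}\le\overline U_{rr},\qquad U_t\ge k\zeta .$$
By (6.2) and (6.3), $w_r\le v_r+\zeta/(2\pi r)$ at this point. Hence $U_t\le u\zeta<k\zeta$, a contradiction.

It follows that $U\le m(1+\lambda)s$ for all times. By (6.2), $\nabla v$ is bounded in $Q_\infty$, and Lemma 5.1 applies. ∎

*Proof of Theorem 3.5(ii).* Let $\mathcal F(u)=\int_\Omega u\log u-\mathcal E$. By (3.2) and (6.1),
$$\frac d{dt}\mathcal F(u)=-\int_\Omega u\,\big(A(\nabla w)-A(\nabla v)\big)\cdot(\nabla w-\nabla v)\le0.\tag{6.4}$$

**Step 1.** A bounded solution approaches an equilibrium along a sequence of times.

Suppose that $u$ is bounded in $Q_\infty$. Then $|\nabla v|\le L$ for some $L$ by Lemma 2.1, and $u\ge c>0$ by Lemma 5.1. Since $\mathcal F(u)$ is bounded below, the integral in (6.4) tends to zero along a sequence $t_k\to\infty$.

For $|\eta|\le L$, integrating $DA$ along a segment and using (2.1) gives
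$$(A(\xi)-A(\eta))\cdot(\xi-\eta)\ge\langle L+1\rangle^{-3}\min\{|\xi-\eta|^2,|\xi-\eta|\}.$$
Hence $\nabla(w-v)(t_k)\to0$ in $L^1(\Omega)$. Along a subsequence, $(w-v)(t_k)$ converges a.e. to a constant. By elliptic regularity we may also assume that $v(t_k)\to\bar v$ in $C^1(\overline\Omega)$.

Thus $u(t_k)$ converges boundedly a.e. to $\bar u=\Lambda e^{\bar v}$, for some $\Lambda>0$. The pair $(\bar u,\bar v)$ is radial, solves (E) with $\partial_\nu\bar v=0$, has mass $m$, and satisfies $\mathcal F(\bar u)\le\mathcal F(u_0)$.

**Step 2.** The energy of such equilibria is bounded below.

Let $U$ now be the mass function of $\bar u$. Since $\bar u_r=\bar u\,\bar v_r$, formula (6.2) gives
$$(\omega r^N\bar u)'=\Big(N+\frac{mr^2}{\omega R^N}-\frac U{\omega r^{N-2}}\Big)U'.$$
Integrating over $(0,r)$, we obtain
$$0\le\Big(N+\frac{mr^2}{\omega R^N}\Big)U-\frac{U^2}{2\omega r^{N-2}},$$
that is,
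$$U(r)\le2N\omega r^{N-2}+2m(r/R)^N .$$
As $r\to0$, the right-hand side tends to $8\pi$ if $N=2$, and to $0$ if $N\ge3$. Under our assumptions there are therefore $r_0\in(0,R)$ and $m_0<m$, depending only on $N,R,m$, such that $U(r_0)\le m_0$.

By (6.2), $|\bar v_r|\le m/(\omega r^{N-1})$. Since $\bar v$ has mean zero, it follows that $|\bar v|\le C(N,R,m)$ in $B_R\setminus B_{r_0}$. Hence $m-m_0\le\Lambda e^C|B_R|$.

Finally, $\int_\Omega\bar u\bar v=\int_\Omega|\nabla\bar v|^2$, and so
$$\mathcal F(\bar u)=m\log\Lambda+\frac12\int_\Omega|\nabla\bar v|^2\ge-C_*,\qquad C_*=C_*(N,R,m).$$

**Step 3.** Data of low energy.

Fix $m_1\in(0,m)$, with $m_1>8\pi$ if $N=2$. Let $\rho_\varepsilon$ be a standard radial mollifier supported in $B_\varepsilon$, and set
$$u_0=m_1\rho_\varepsilon+\frac{m-m_1}{|B_R|}.$$
Then $\int_\Omega u_0\log u_0\le Nm_1\log\frac1\varepsilon+C$, while (6.2) gives
$$\mathcal E(0)\ge\frac{m_1^2}{2\omega}\int_\varepsilon^Rr^{1-N}\big(1-(r/R)^N\big)^2\,dr .$$
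The last expression is at least $c\,\varepsilon^{2-N}$ for small $\varepsilon$ if $N\ge3$, and at least $\frac{m_1^2}{4\pi}\log\frac1\varepsilon-C$ if $N=2$. In both cases $\mathcal F(u_0)<-C_*$ for small $\varepsilon$.

The corresponding solution is global by Theorem 3.4. By Steps 1 and 2 it is unbounded. ∎

### 6.2. Blow-up in planar domains

*Proof of Theorem 3.6.* Let $\Phi=\int_\Omega u|\nabla v|$. By (6.1) and (2.1),
$$\mathcal E'=\int_\Omega u(\chi V-z)\cdot\nabla v\ge(\chi-1)\Phi-\chi m.\tag{6.5}$$
We claim that
$$\mathcal E^{4/3}\le C(\Phi+1),\qquad C=C(\Omega,m).\tag{6.6}$$

We use the Hopf differential. For a real function $\psi\in C^2(\overline{B_1})$, set $f=(\partial\psi)^2$, where $\partial=\frac12(\partial_1-i\partial_2)$. Then
$$|f|=\tfrac14|\nabla\psi|^2,\qquad\bar\partial f=\tfrac12\,\partial\psi\,\Delta\psi .$$
Apply the Cauchy–Pompeiu formula to $f$ times a cut-off function. Since the Cauchy kernel belongs to $L^{3/2}_{\rm loc}$, we obtain
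$$\|\nabla\psi\|^2_{L^3(B_{1/2})}\le C\int_{B_1}\big(|\Delta\psi||\nabla\psi|+|\nabla\psi|^2\big).$$

This estimate applies to $v$ in interior discs. Near a boundary point, we map a half-disc into $\Omega$ by a conformal chart that is smooth up to the boundary and sends the flat part into $\partial\Omega$. Such charts exist by the Kellogg–Warschawski theorem. The Neumann condition is preserved, so the even reflection of the transformed function is $C^2$. All the integrals change by bounded factors.

A finite covering, equation (E), and the bound $\|\nabla v\|_1\le C$ from Lemma 2.1 now give
$$\|\nabla v\|_3^2\le C(\Phi+\mathcal E+1).$$
By interpolation, $\|\nabla v\|_2\le\|\nabla v\|_1^{1/4}\|\nabla v\|_3^{3/4}$. Hence $\mathcal E^{4/3}\le C(\Phi+\mathcal E+1)$, and (6.6) follows from Young's inequality.

By (6.5) and (6.6), $\mathcal E'\ge c\,\mathcal E^{4/3}-C$. If $\mathcal E(0)$ is large enough, this forces $T_{\max}<\infty$.

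To construct such data, fix $x_0\in\Omega$ and take
$$u_0=\frac m2\rho_\varepsilon(\cdot-x_0)+\frac m{2|\Omega|}.$$
There is $r_0>0$, independent of $\varepsilon$, such that the flux of $-\nabla v(0)$ through $\partial B_r(x_0)$ is at least $m/4$ for $\varepsilon\le r\le r_0$. By the Cauchy–Schwarz inequality, $\mathcal E(0)\ge c\log(r_0/\varepsilon)$. ∎

**Remark 6.1.** The gradient bounds of Section 4 depend on $T$, and we do not claim that they are uniform in time. We also leave open the construction of finite-time blow-up for $\chi>1$ in case (P), and in general domains of dimension $N\ge3$. Theorem 3.3 shows that any such singularity must be a blow-up of $u$ itself.

## Appendix A. Existence of local solutions

*Proof of Proposition 3.2.* In terms of $w$, the first equation of (1.1) reads
$$w_t=DA(\nabla w):D^2w+f(w,v),$$
where
$$f(w,v)=\big(A(\nabla w)-\chi A(\nabla v)\big)\cdot\nabla w-\chi\,DA(\nabla v):D^2v .$$

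**Step 1.** Existence.

Fix $\alpha\in(0,1)$ and $T\le1$, and let $w_0=\log u_0$. Let $X$ be the set of functions $\bar w\in C^{1+\alpha,(1+\alpha)/2}(\overline{Q_T})$ with $\bar w(0)=w_0$ that lie within distance $1$ of $w_0$. For $\bar w\in X$, let $\bar v$ solve the signal equation with $u=e^{\bar w}$. In case (E), we replace $\mu$ by the mean value of $e^{\bar w(t)}$.

The functions $\nabla\bar v$ and $D^2\bar v$ are bounded in $C^{\alpha,\alpha/2}$. In case (P) this is the parabolic Schauder estimate. In case (E) we apply the elliptic Schauder estimate to $\bar v(t)$ and to $\bar v(t)-\bar v(s)$, using that $\|\bar w(t)-\bar w(s)\|_{C^1}\le C|t-s|^{\alpha/2}$.

By [15, Theorem IV.5.3], the linear problem
$$w_t=DA(\nabla\bar w):D^2w+f(\bar w,\bar v),\qquad\partial_\nu w=0,\qquad w(0)=w_0$$
has a unique solution, and it is bounded in $C^{2+\alpha,1+\alpha/2}$. The bound depends only on $\Omega,\chi,\alpha$ and the $C^{2+\alpha}$ norms of $w_0$ and $v_0$. Hence $w\in X$ if $T$ is small in terms of these quantities.

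The map $\bar w\mapsto w$ is continuous and compact, so it has a fixed point. Then $u=e^w$ satisfies $u_t=\operatorname{div}(ub)$, so its mean value is $\mu$, and we have a solution. Repeated use of the Schauder estimates, with cut-offs in time, shows that it is smooth for $t>0$.

**Step 2.** Uniqueness.

Let $w_1,w_2$ come from two solutions, and let $d=w_1-w_2$. On compact time intervals the gradients are bounded. Testing the difference of the equations in (3.2) with $d$, we get
$$\frac d{dt}\|d\|_2^2+c\|\nabla d\|_2^2\le C\|d\|_2^2+C\|\nabla(v_1-v_2)\|_2^2 .$$
For both signal equations,
$$\int_0^t\|\nabla(v_1-v_2)\|_2^2\le C\int_0^t\|d\|_2^2 .$$
Gronwall's lemma gives $d=0$, and then $v_1=v_2$.

**Step 3.** Continuation.

Suppose that $T=T_{\max}<\infty$ and that $|w|+|\nabla w|\le L$ in $Q_T$. By (2.4), $D^2v$ is bounded. Hence
$$w_t=\operatorname{div}\tilde A(\nabla w)+f,\qquad\tilde A(\nabla w)\cdot\nu=0,$$
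where $f$ is bounded and $\tilde A$ is a smooth, uniformly elliptic field that coincides with $A$ for $|\xi|\le L$.

By Lieberman's theorem [17], bounded solutions of such a conormal problem are bounded in $C^{1+\alpha,(1+\alpha)/2}$, up to the lateral boundary and away from $t=0$, for some $\alpha\in(0,1)$. The Schauder estimates of Step 1 then bound $w(t)$ and $v(t)$ in $C^{2+\alpha}(\overline\Omega)$ as $t\uparrow T$. Restarting from a time close to $T$ extends the solution beyond $T$, a contradiction. ∎
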